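\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}[section]
\newtheorem{CON}{Conjecture}

\begin{document}

\title{A Short Proof of Vizing's 2-factor Conjecture\\ for Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A connected simple graph $G$ with maximum degree $\Delta$ is $\Delta$-critical if its edges cannot be properly colored with $\Delta$ colors, while those of $G-e$ can for every edge $e$. Vizing conjectured that all such graphs have a 2-factor. Chen and Shan proved this for graphs of order $n$ with $\Delta\ge n/2$, through a detailed analysis of the barriers in Tutte's 2-factor Theorem. We give a short proof of their theorem. One counting argument shows that every $\Delta$-critical graph has two disjoint matchings, each saturating all vertices of degree less than $\Delta$. When $\Delta\ge n/2$, the Bondy--Chv\'atal closure turns these matchings into a 2-factor. The only results used without proof are Vizing's Adjacency Lemma and Tutte's 1-factor Theorem.

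\section{Introduction}

All graphs here are finite and simple. For a graph $G$, we write $\Delta$ for its maximum degree, $\chi'(G)$ for its chromatic index, and $V_\Delta$ for its set of vertices of degree $\Delta$. By Vizing's Theorem~\cite{V64}, $\chi'(G)\in\{\Delta,\Delta+1\}$. A connected graph $G$ is \emph{$\Delta$-critical} if $\chi'(G)=\Delta+1$ and $\chi'(G-e)=\Delta$ for each edge $e$. A \emph{2-factor} is a spanning subgraph in which all degrees equal 2. Vizing~\cite{V65a} asked for the following.

\begin{CON}[Vizing's 2-factor Conjecture]\label{con}
Every $\Delta$-critical graph has a 2-factor.
\end{CON}

Conjecture~\ref{con} would imply another conjecture of Vizing~\cite{V68}, that an independent set contains at most half of the vertices of a $\Delta$-critical graph. Luo and Zhao~\cite{LZ06} proved this weaker statement for graphs of order $n$ with $\Delta\ge n/2$.

Gr\"unewald and Steffen~\cite{GS} proved Conjecture~\ref{con} for critical graphs with many edges, including the overfull ones. A $\Delta$-critical graph of order $n$ is known to be hamiltonian if $\Delta\ge 6n/7$ (Luo and Zhao~\cite{LZ13}), and this bound was lowered to $4n/5$ in~\cite{LMZ}, to $3n/4$ in~\cite{CCZ}, and to $2n/3+12$ in~\cite{CCJLL}. For 2-factors, Chen and Shan~\cite{CS} reached $n/2$.

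\begin{THM}[Chen and Shan]\label{main}
Every $\Delta$-critical graph of order $n$ with $\Delta\ge n/2$ has a 2-factor.
\end{THM}

Their proof takes an extremal barrier from Tutte's 2-factor Theorem, builds two auxiliary bipartite graphs from it, and treats several kinds of odd components separately. Kanno and Shan~\cite{KS} extended this method to $3/2$-tough graphs with $\Delta\ge n/3$. Recently, Chen, Folz and Shan~\cite{CFS} obtained Conjecture~\ref{con} for $\Delta\ge 2\lfloor (n-1)/8\rfloor$ and sufficiently large $n$, as a consequence of their proof of the Overfull Conjecture for large graphs.

In this paper we give a short proof of Theorem~\ref{main}, valid for every $n$. Since $\Delta\ge n/2$, we may turn $V_\Delta$ into a clique without affecting the existence of a 2-factor. The task is then to cover the other vertices by disjoint cycles and paths, with the paths ending in $V_\Delta$. We do so with the union of two matchings. The Adjacency Lemma leaves one edge to spare at each vertex, so the count that produces the first matching still works after that matching is deleted.

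The plan of passing to the closure and covering the vertices of small degree by paths that end in a clique is taken from Cao, Chen, Jiang, Liu and Lu~\cite{CCJLL}, who also weight edges by reciprocal degrees. In their setting the vertices to be covered are independent, and stronger adjacency lemmas are needed. The degree comparison~(\ref{B}) below goes back to Luo and Zhao~\cite{LZ06} and is also used in~\cite{CS}. What we add is Claim~\ref{count}, which handles all vertices of degree less than $\Delta$ at once, and its use to find two matchings in succession.

\section{Notation and Lemmas}

The neighborhood and the degree of a vertex $x$ in a graph $H$ are $N_H(x)$ and $d_H(x)$. For a set $M$ of edges, $H-M$ is obtained by deleting these edges and keeping all vertices. A matching \emph{saturates} a vertex set $W$ if each vertex of $W$ is an end of one of its edges. For $W\subseteq V(H)$, let $c_W(H)$ be the number of components of $H$ all of whose vertices lie in $W$; we use the same notation for subgraphs of $H$. A single vertex counts as a path.

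\begin{LEM}[Vizing's Adjacency Lemma~\cite{V65b}]\label{VAL}
If $xy$ is an edge of a $\Delta$-critical graph $G$, then $x$ has at least $\Delta-d_G(y)+1$ neighbors in $V_\Delta\setminus\{y\}$.
\end{LEM}

The next lemma is the closure lemma of Bondy and Chv\'atal~\cite{BC} for 2-factors. We include the standard proof.

\begin{LEM}\label{closure}
Let $u$ and $v$ be distinct nonadjacent vertices of a graph $H$ of order $n$, with $d_H(u)+d_H(v)\ge n$. If $H+uv$ has a 2-factor, then so does $H$.
\end{LEM}

\begin{proof}
Let $F$ be a 2-factor of $H+uv$; we may assume that it contains $uv$. Orient the cycles of $F$ so that $v^+=u$, where $z^+$ denotes the successor of $z$. The sets $\{z : z^+\in N_H(u)\}$ and $N_H(v)$ have sizes $d_H(u)$ and $d_H(v)$, and neither contains $v$. Hence they have a common vertex $z$. As $uv\notin E(H)$, neither $z$ nor $z^+$ is in $\{u,v\}$, and it follows that $uz^+$ and $vz$ are not edges of $F$. Replacing $uv$ and $zz^+$ by $uz^+$ and $vz$ gives a 2-factor of $H$.
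\end{proof}

\section{A Detour to Tutte's 1-Factor Theorem}

\begin{THM}[Tutte~\cite{T}]\label{tutte}
A graph $H$ has a perfect matching if and only if, for every $S\subseteq V(H)$, at most $|S|$ components of $H-S$ have odd order.
\end{THM}

We need a well-known consequence for matchings that saturate a prescribed set.

\begin{LEM}\label{saturate}
Let $H$ be a graph and $W\subseteq V(H)$. If $c_W(H-S)\le |S|$ for every $S\subseteq V(H)$, then $H$ has a matching that saturates $W$ and in which every edge has an end in $W$.
\end{LEM}

\begin{proof}
Add one new vertex if $H$ has odd order, and then make all vertices outside $W$ pairwise adjacent. Call the resulting graph $H'$, and let $S\subseteq V(H')$. At most one component of $H'-S$ has a vertex outside $W$, and the others are components of $H-(S\cap V(H))$ lying in $W$. So $H'-S$ has at most $|S|+1$ components of odd order. Since $H'$ has even order, the number of these components has the parity of $|S|$, and is therefore at most $|S|$. By Theorem~\ref{tutte}, $H'$ has a perfect matching. Those of its edges that have an end in $W$ belong to $H$ and form the required matching.
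\end{proof}

\section{Proof of the Main Result}

Let $G$ be a $\Delta$-critical graph of order $n$ with $\Delta\ge n/2$. Put $W=V(G)\setminus V_\Delta$, and let $w(x)=|N_G(x)\cap W|$ for $x\in V(G)$. Lemma~\ref{VAL}, applied to any edge at a vertex $x$, gives $x$ a neighbor $z\in V_\Delta$. Applied to $xz$, it gives a second one. Thus
\begin{equation}\label{A}
\text{every vertex has at least two neighbors in $V_\Delta$, and so } |V_\Delta|\ge 3.
\end{equation}
Since $d_G(x)\le\Delta$, Lemma~\ref{VAL} also gives
\begin{equation}\label{B}
w(x)\le d_G(y)-1\quad\text{for every edge } xy \text{ of } G.
\end{equation}

\begin{CLA}\label{count}
Let $M$ be a matching of $G$, possibly empty, and let $S\subseteq V(G)$. Then
\[
c_W(G-M-S)\le |S|,
\]
and the inequality is strict if $M$ matches some vertex of $S$ to a vertex of $W$.
\end{CLA}

\begin{proof}
Let each $x\in S$ send a charge of $1/w(x)$ to each vertex of $N_{G-M}(x)\cap W$. Then $x$ sends at most 1 in total, and less than 1 if $M$ matches $x$ to a vertex of $W$. So it suffices to show that every component $C$ of $G-M-S$ lying in $W$ receives at least 1.

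Let $m=|V(C)|$, let $y\in V(C)$, and let $a=|N_{G-M}(y)\cap S|$. In $G-M$, all neighbors of $y$ are in $V(C)\cup S$. By~(\ref{A}), one of them is in $V_\Delta$, and hence in $S$. So $a\ge1$. By~(\ref{B}), each $x\in N_{G-M}(y)\cap S$ satisfies
\[
w(x)\le d_G(y)-1\le d_{G-M}(y)\le a+m-1\le am.
\]
Therefore $y$ receives at least $a/(am)=1/m$, and $C$ receives at least 1.
\end{proof}

\begin{CLA}\label{cover}
$G$ has a spanning subgraph $F$ whose components are cycles and paths, such that the paths have their ends in $V_\Delta$ and together contain at least three vertices.
\end{CLA}

\begin{proof}
By Claim~\ref{count} with $M=\emptyset$ and Lemma~\ref{saturate}, $G$ has a matching $M_1$ that saturates $W$ and in which every edge has an end in $W$. By Claim~\ref{count} with $M=M_1$ and Lemma~\ref{saturate}, $G-M_1$ has a matching $M_2$ that saturates $W$. For any such $M_2$, let $F$ be the spanning subgraph with edge set $M_1\cup M_2$. All degrees in $F$ are at most 2, and the vertices of $W$ have degree exactly 2. So the components of $F$ are cycles and paths with ends in $V_\Delta$. It remains to ensure that the paths contain three vertices.

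If no edge of $M_1$ has an end in $V_\Delta$, then all of $V_\Delta$ lies on the paths, and we are done by~(\ref{A}). Otherwise, take $xy\in M_1$ with $x\in V_\Delta$; then $y\in W$. For each $S\subseteq V(G)\setminus\{x\}$, the strict inequality of Claim~\ref{count}, applied to $S\cup\{x\}$, gives
\[
c_W\bigl((G-M_1-x)-S\bigr)\le |S|.
\]
By Lemma~\ref{saturate}, we can therefore choose $M_2$ in $G-M_1-x$. Then $d_F(x)=1$ and $d_F(y)=2$, so the component of $F$ containing $xy$ is a path with at least three vertices.
\end{proof}

Let $G^*$ be obtained from $G$ by adding all missing edges between vertices of $V_\Delta$, and take $F$ as in Claim~\ref{cover}. The path components of $F$ have their ends in the clique $V_\Delta$ of $G^*$ and contain at least three vertices in total, so they can be joined end to end into one cycle of $G^*$. Together with the cycles of $F$, this cycle forms a 2-factor of $G^*$.

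Finally, delete the added edges one at a time. The two ends of each have degree sum $2\Delta\ge n$ already in $G$, so by Lemma~\ref{closure} the graph still has a 2-factor after each deletion. Hence $G$ has a 2-factor, which proves Theorem~\ref{main}. \hfill$\blacksquare$

\end{document}
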